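\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\GP}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sq}{\subseteq}
\newcommand{\oS}{\overline{S}}
\DeclareMathOperator{\supp}{esupp}
\DeclareMathOperator{\stsupp}{esupp_{\infty}}
\DeclareMathOperator{\acon}{acon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\St}{st}
\DeclareMathOperator{\dist}{dist}
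\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Near-optimal lengths of positive loxodromics in graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that regular and strongly irreducible elements in subgroups of a graph product on $n$ vertices can be generated by positive words of length $O(n)$. This is optimal, and it replaces an exponential bound of Fioravanti and Kerr. For $r$ generators and a graph of clique number $d$, we obtain the bound $r+\sqrt{rd}$ up to a power of $\log d$, and we prove that this is the correct order once $r$ is at least logarithmic in $d$. The vertex groups are arbitrary.
\end{abstract}

\section{Introduction}

Quantitative arguments about a group acting on a hyperbolic space often start from a loxodromic element whose length is bounded independently of the generating set. Such elements are available in hyperbolic groups \cite{Koubi} and mapping class groups \cite{Mangahas}, for example, and their length enters into the resulting estimates on growth \cite{Kerr}.

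This paper is about how short these elements can be in subgroups of a graph product $\GP_\G$. Following Fioravanti and Kerr \cite{FK}, we call an element of $\GP_\G$:
\begin{itemize}
\item \emph{regular} if it is loxodromic in some acylindrical action of $\GP_\G$ on a hyperbolic space, and none of its powers is conjugate into a vertex group;
\item \emph{strongly irreducible} if it is loxodromic in the contact graph of $\GP_\G$.
\end{itemize}
Throughout, $n$ is the number of vertices of $\G$, $d=\dim(\G)$ is its clique number, and $r$ is the cardinality of a subset $U\sq\GP_\G$. Logarithms are in base $2$.

The main theorem of \cite{FK} states that if $\langle U\rangle$ contains an element of either kind, then so does $U^m$ for some
\[ 1\leq m\leq \big(2^{d+3}d\big)^{\min\{r^2,\,n\}}. \]
When there is no $2$--torsion, the base can be lowered to $6d+5$; see \cite[Proposition~3.10 and Theorem~3.13]{FK}. To our knowledge these are the best bounds available, also for right-angled Artin groups. Our main result replaces them with bounds that are at most linear in $n$ and $r$.

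\begin{thmintro}\label{main}
There is an absolute constant $C$ with the following property. Let $\GP_\G$ be a graph product over a finite graph, and let $U\sq\GP_\G$. If $\langle U\rangle$ contains a regular (respectively, strongly irreducible) element, then so does $U^m$ for some $1\leq m\leq N$, where $N$ is any one of:
\begin{enumerate}
\item $Cn$, which can be replaced by $2n$ if $\GP_\G$ is a right-angled Artin group;
\item $C\big(r\log^9(2d)+\sqrt{rd}\,\log^2(2d)\big)$;
\item $r+Cd^4$.
\end{enumerate}
\end{thmintro}

The first bound is optimal up to a constant factor. The third is optimal up to an additive constant for each fixed $d\geq2$. The second is optimal up to a power of $\log(2d)$ whenever $r\geq 4\log(2d)$. All of this is already visible in right-angled Artin groups.

\begin{thmintro}\label{sharp}
There is an absolute constant $c>0$ such that, in each case below, there exist a right-angled Artin group $A_\G$ and a subset $U$ for which $\langle U\rangle$ contains a strongly irreducible element, while $U^m$ contains no regular element for $m<N$.
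\begin{enumerate}
\item For $n\geq4$: the graph $\G$ has $n$ vertices and $N=n-2$.
\item For $d\geq2$ and $r\geq4\log(2d)$: $\dim(\G)\leq d$, $|U|\leq r$ and $N=c\sqrt{rd}/\log^{3/2}(2d)$.
\item For $r\geq2$: $\dim(\G)=2$, $|U|=r$ and $N=r$.
\end{enumerate}
\end{thmintro}

Part~(3) is \cite[Example~4.1]{FK} and part~(1) is elementary; the new content is part~(2).

\begin{rem*}
We have not tried to optimise $C$ or the exponents of the logarithms. We also do not determine the exact dependence on $d$ when $r<4\log(2d)$.
\end{rem*}

The constant in the application to special groups given in \cite{FK} now becomes small and explicit.

\begin{corintro}\label{special}
Let $G$ be the fundamental group of a compact special cube complex with $h$ hyperplanes, and let $U\sq G\setminus\{1\}$ be nonempty. Unless $\langle U\rangle$ is virtually contained in a direct product of two infinite subgroups of $G$, some $U^m$ with $1\leq m\leq 2h$ contains a Morse element of $G$.
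\end{corintro}

As in \cite{FK}, the task is to find a word that is loxodromic in several of the standard Bass--Serre trees of $\GP_\G$ at once. Elements of this kind were first found by Minasyan and Osin \cite[Theorem~6.16]{MO}, and effectively by Kerr \cite{Kerr} for symmetric subsets of right-angled Artin groups. When $U$ generates an entire right-angled Artin group, an argument of Abbott and Ng based on exponent sums gives a bound quadratic in $n$ \cite[Appendix~A.2]{FK}. For general hyperbolic spaces, simultaneous loxodromics exist by \cite{CU,CW}, with no uniform bound on their length.

Fioravanti and Kerr combine elements two at a time, and each step multiplies the length of the word. We proceed differently. Our first observation is that a finitely generated subgroup of $\GP_\G$ still acts minimally on its Bass--Serre trees after all edge stabilisers have been killed (Proposition~\ref{quotient}). On trees with trivial edge stabilisers, quasimorphisms let us treat all the trees together at a bounded cost per tree (Proposition~\ref{linear}), which gives the linear bound. For the other two bounds, we show that only $O(d)$ trees need to be controlled directly. The term $\sqrt{rd}$ arises from balancing two ways of handling those quotient trees that are lines.

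\smallskip
\textbf{Plan of the paper:} Section~\ref{sec:prelim} recalls what we need about graph products and constructs the quasimorphisms. Section~\ref{sec:simul} deals with finite families of actions with trivial edge stabilisers. Theorem~\ref{main} and Corollary~\ref{special} are proved in Section~\ref{sec:main}, and Theorem~\ref{sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

A \emph{positive word of length $m\geq0$} in a set $U$ is an element of $U^m$. All constants implicit in the notation $O(\cdot)$ are absolute.

\subsection{Graph products}

Let $\G$ be a finite simplicial graph with a non-trivial group $\GP_v$ at each vertex. The graph product $\GP_\G$ is obtained from the free product of the $\GP_v$ by making adjacent vertex groups commute. We identify sets of vertices with full subgraphs. The conjugates of the subgroups $\GP_\Lambda$, for $\Lambda\sq\G$, are called \emph{parabolic}. We write $\Lambda^\perp$ for the set of vertices adjacent to all of $\Lambda$, and $\Lambda^o$ for the opposite graph, so $\Lambda$ is a join exactly when $\Lambda^o$ is disconnected. A \emph{cone vertex} of $\Lambda$ is an isolated vertex of $\Lambda^o$, and $\acon(\Lambda)$ is the set of the remaining vertices of $\Lambda$.

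The \emph{essential support} $\supp(U)$ is the smallest $\Lambda$ such that $U$ is conjugate into $\GP_\Lambda$. The \emph{stable support} of an element is $\stsupp(g)=\bigcap_{m>0}\supp(g^m)$.

Let $I\sq\G$ be a nonempty set of pairwise non-adjacent vertices. Then $\GP_\G$ splits as a star of groups with centre $\GP_{\G\setminus I}$ and, for each $v\in I$, a leaf $\GP_{\St(v)}=\GP_v\times\GP_{\lk(v)}$ attached along $\GP_{\lk(v)}$. Let $\T_I$ be the Bass--Serre tree, and call the edges corresponding to $v$ its \emph{$v$--edges}. For nonempty $J\sq I$, collapsing the $v$--edges with $v\notin J$ turns $\T_I$ into $\T_J$. We omit braces in subscripts, writing $\T_v$ and $\T_{v,w}$.

We use the following facts from \cite[Section~2.1, Remark~3.2 and Lemma~3.3]{FK}.
\begin{enumerate}
\item[(G1)] The set $\stsupp(g)$ is obtained from $\supp(g)$ by deleting the cone vertices $v$ for which the $\GP_v$--component of $g$ has finite order.
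\item[(G2)] An element $g$ is regular if and only if $\stsupp(g)$ has at least two vertices, is not a join, and $\stsupp(g)^\perp$ is a possibly empty clique with finite vertex groups. It is strongly irreducible if and only if $\supp(g)$ has at least two vertices and is not contained in a join. Strongly irreducible elements are regular.
\item[(G3)] An element $g$ is loxodromic in $\T_v$ if and only if $v\in\acon(\supp(g))$. For every subset $U$ and every $v\in\acon(\supp(U))$, some element of $U^2$ is loxodromic in $\T_v$.
\end{enumerate}

The next reduction is taken from the proof of \cite[Theorem~3.13]{FK}.

\begin{lem}\label{reduction}
Suppose that $\langle U\rangle$ contains a regular (respectively, strongly irreducible) element. Then $\Lambda=\acon(\supp(U))$ is nonempty and is not a join, and every $g\in\langle U\rangle$ that is loxodromic in $\T_v$ for all $v\in\Lambda$ is regular (respectively, strongly irreducible).
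\end{lem}
\begin{proof}
Let $x$ be the given element and set $\Delta=\stsupp(x)$. By (G2), $\Delta$ lies in one component of $\supp(U)^o$. The other components lie in $\Delta^\perp$, so they are single vertices with finite groups. Hence the component containing $\Delta$ is $\Lambda$. Now (G1) and (G3) give $\stsupp(g)=\Lambda$, and $g$ is regular because $\Lambda^\perp\sq\Delta^\perp$. If $x$ is strongly irreducible, then $\supp(x)=\Delta\sq\supp(g)$, so $g$ is strongly irreducible too.
\end{proof}

\subsection{Actions on trees}

All trees are simplicial and all actions are without inversions. We write $\tau(g)$ for the translation length of $g$, and $A(g)$ for its axis or fixed set. If $A(g)$ and $A(h)$ are disjoint, then by \cite{CM}
\begin{equation}\label{product}
\tau(gh)=\tau(g)+\tau(h)+2\dist(A(g),A(h)).
\end{equation}
Serre's lemma \cite[I.6.5]{Serre} says that if $V$ is finite and $\langle V\rangle$ is not elliptic, then $V^2$ contains a loxodromic. We also use that the quotient of a tree by a group generated by elliptic elements is a tree \cite[I.5.4]{Serre}.

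\begin{defn}
A \emph{free splitting} of a finitely generated group $H$ is a minimal action on a tree $T$, not a point, such that every element fixing an edge acts trivially on $T$. A subgroup is \emph{elementary} in $T$ if it fixes a vertex or preserves a line.
\end{defn}

Note that the action may have a kernel. By minimality, either $T$ is a line or $H$ is non-elementary. Fix a free splitting $T$ of $H$ for the rest of this section.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $g,h$ are loxodromics with distinct axes, then $A(g)\cap A(h)$ has length at most $\tau(g)+\tau(h)$.
\item If a finite set $V$ generates a non-elementary subgroup, then so does a subset of $V$ with at most three elements.
\end{enumerate}
\end{lem}
\begin{proof}
If the overlap were longer, then after possibly inverting $h$ it would contain an edge $e$ with $ghe=hge$. So $g$ and $h$ would commute as isometries, and would have the same axis.

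For part~(2), pick an element of $V$ acting non-trivially. If it is elliptic, it fixes a single vertex, and we add an element of $V$ moving that vertex. The chosen elements now generate a subgroup containing a loxodromic. Add an element of $V$ that does not preserve its axis.
\end{proof}

Let $g$ be loxodromic, with axis $A$ and translation length $\tau$, and fix $o\in A$. Write $A[s,t]$ for the oriented arc between the points of $A$ at signed distances $s\tau$ and $t\tau$ from $o$. We call $c\in H$ \emph{transverse} to $(g,o)$ if $cA\neq A$ and the projections of $cA$ and $c^{-1}A$ to $A$ lie in $A[-4,4]$. By Lemma~\ref{basic}, these projections have diameter at most $2\tau$ whenever $cA\neq A$, so it is enough that they meet $A[-2,2]$.

\begin{lem}\label{broken}
Let $z=g^{m_1}c_1\cdots g^{m_s}c_s$, where $m_i\geq12$ and each $c_i$ is transverse to $(g,o)$. Extend $m_i,c_i$ periodically, and define $p_i$ for $i\in\Z$ by $p_1=1$ and $p_{i+1}=p_ig^{m_i}c_i$. Then $z$ is loxodromic, and its axis traverses the oriented arcs $J_i=p_iA[4,m_i-4]$ in order. Moreover, $A(z)\cap p_iA\sq p_iA[-4,m_i+4]$.
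\end{lem}
\begin{proof}
The projections of $p_{i-1}A$ and $p_{i+1}A$ to $p_iA$ lie in $p_iA[-4,4]$ and $p_iA[m_i-4,m_i+4]$, respectively. Joining the end of each $J_i$ to the start of $J_{i+1}$ by a geodesic therefore gives a path without backtracking. It is a line, along which $z$ translates since $zJ_i=J_{i+s}$. The arc $J_{i+1}$ is longer than $2\tau$, so its terminal point is not in $p_iA$. Thus $A(z)$ leaves $p_iA$ at the projection of that point, which lies in $p_iA[m_i-4,m_i+4]$. The other end is symmetric.
\end{proof}

Recall that a \emph{homogeneous quasimorphism} of defect at most $D$ is a map $\phi\colon H\to\R$ with $|\phi(gh)-\phi(g)-\phi(h)|\leq D$ and $\phi(g^m)=m\phi(g)$ for $m\in\Z$. Such maps are invariant under conjugation. For $j\geq1$, consider the positive word
\[ z_j(g,c)=g^{60j-20}\,c\,g^{60j}\,c\,g^{60j+20}\,c. \]
The following is a uniform version of the counting construction in \cite{EF,BeF}. The choice of basepoint in its proof is as in \cite{BrF}.

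\begin{prop}\label{qm}
Let $V\sq H$ be a finite set generating a non-elementary subgroup. There exist $g\in V^2$, $c\in V$ and homogeneous quasimorphisms $\phi_1,\phi_2,\dots$ on $H$, of defect at most $24$, such that:
\begin{enumerate}
\item $\phi_j(z_i(g,c))$ is $1$ if $i=j$, and $0$ otherwise;
\item each $\phi_j$ vanishes on all elliptic elements;
\item for each $m$, the map $(\phi_1,\dots,\phi_m)$ takes any elementary subgroup into a one-dimensional subspace of $\R^m$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $g\in V^2$ of maximal translation length $\tau>0$, with axis $A$. For $u\in V$, the points moved at most $\tau$ by $u$ form the closed neighbourhood of $A(u)$ of radius $(\tau-\tau(u))/2$. If two of these subtrees were disjoint, \eqref{product} would give an element of $V^2$ with translation length greater than $2\tau$. By Helly's property they have a common point. It is moved at most $2\tau$ by $g$, so it lies within $\tau/2$ of a point $o\in A$. Hence $\dist(o,uo)\leq2\tau$ for all $u\in V$. Choose $c\in V$ with $cA\neq A$. Then $c$ is transverse to $(g,o)$, and Lemma~\ref{broken} applies to $z_j=z_j(g,c)$.

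On $A(z_j)$, consecutive arcs $J_i$ are at most $10\tau$ apart. A translate of $A$ other than the $p_iA$ shares length at most $2\tau$ with each $J_i$, and so at most $14\tau$ with $A(z_j)$. Call the intersection of $A(z_j)$ with a translate of $A$ a \emph{long overlap} if it is longer than $14\tau$. The long overlaps are then exactly the arcs $A(z_j)\cap p_iA$. The length of such an arc is within $8\tau$ of $m_i\tau$. As $m_i$ is a multiple of $20$, it is determined by this length, and we call it the \emph{type} of the overlap.

Let $\sigma_j\sq A(z_j)$ be a positively oriented arc of length $2\tau(z_j)$ whose interior contains consecutive long overlaps of types $60j-20$ and $60j$. If $h\sigma_j\sq A(z_i)$ for some $h\in H$, then $h$ takes them to consecutive long overlaps of $A(z_i)$ of the same types. This forces $i=j$. It also forces $h\sigma_j$ to be positively oriented, because in the negative direction type $60j-20$ is followed by type $60j+20$.

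Let $\nu(x,y)$ be the largest number of $H$--translates of $\sigma_j$ with disjoint interiors that lie in $[x,y]$ and point towards $y$. Set $F(x,y)=\nu(x,y)-\nu(y,x)$. This function is invariant and antisymmetric, and $|F(x,y)-F(x,p)-F(p,y)|\leq1$ for $p\in[x,y]$. Considering tripods, we get $|F(x,y)+F(y,z)+F(z,x)|\leq3$. So $h\mapsto F(x,hx)$ is a quasimorphism of defect at most $3$. Its homogenisation has defect at most $12$ and does not depend on $x$. Define $\phi_j$ as twice this homogenisation.

Taking $x$ on $A(z_i)$ gives~(1), and taking $x$ to be a fixed point gives~(2). Finally, the loxodromics preserving a given line act on $T$ as powers of a single isometry, and $\phi_j(h)$ depends only on the isometry induced by $h$. This gives~(3).
\end{proof}

\section{Simultaneous loxodromics in free splittings}\label{sec:simul}

In this section $H$ is any group generated by a finite set $U=\{u_1,\dots,u_r\}$, and positive words are taken in $U$.

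\subsection{A linear bound}

\begin{prop}\label{linear}
Given $k$ free splittings of $H$ and an element $\gamma\in H$, there is a positive word $w$ of length $O(k)$ such that $w\gamma$ is loxodromic in all of them.
\end{prop}
\begin{proof}
Order the subsets $V\sq U$ by the value of $\sum_{u_i\in V}2^i$. Assign each splitting $T$ to the first subset $V$ such that $\langle V\rangle$ is non-elliptic, if $T$ is a line, or non-elementary, if $T$ is not a line. Let $k_V$ be the number of splittings assigned to $V$. Every set comes after its proper subsets, so $k_V>0$ implies $|V|\leq3$, by Serre's lemma and Lemma~\ref{basic}.

The action on the orientations of the lines defines a homomorphism from $H$ to a $\Z/2$--vector space of dimension at most $k$. So there is a positive word $w_0$ of length at most $k$ such that $w_0\gamma$ preserves all these orientations. We look for $w$ of the form
\[ w=\Big(\prod_{V}w_V\Big)\,w_0, \]
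where the product is over the sets with $k_V>0$, in increasing order. The factor $w_V$ is a product, in some fixed order, of powers of the $O(1)$ words
\[ g^2\quad\text{and}\quad z_j(g,c)^2 \qquad (g\in V^2,\ c\in V,\ 1\leq j\leq4), \]
with exponents in $\{0,\dots,385k_V\}$. Any such $w$ has length $O(k)$.

\smallskip
{\bf Claim.} \emph{Let $T$ be assigned to $V$. One of the exponents $x$ in $w_V$ has the following property. Once the other exponents in $w_V$ and all later factors are fixed, all but at most $385$ values of $x$ make $w\gamma$ loxodromic in $T$ for every choice of the earlier factors.}

\smallskip
\emph{Proof of claim.} Suppose that $T$ is a line. Earlier subsets generate elliptic subgroups, so the earlier factors, being products of squares, act trivially. Let $x$ be the exponent of $g^2$, where $g\in V^2$ is loxodromic. Then $w\gamma$ translates $T$ by a non-constant affine function of $x$, which has at most one zero.

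Suppose that $T$ is not a line, and write $V=\{u_{j_1},\dots,u_{j_q}\}$ with $j_1>\dots>j_q$ and $q\leq3$. The subsets preceding $V$ form $q$ consecutive blocks, according to the largest index at which they differ from $V$. The members of the $i$--th block are contained in
\[ U_i=\{u_{j_1},\dots,u_{j_{i-1}}\}\cup\{u_j\mid j<j_i\}. \]
The set $U_i$ itself precedes $V$, so $E_i=\langle U_i\rangle$ is elementary. The product of the earlier factors thus lies in $E_1\cdots E_q$.

Apply Proposition~\ref{qm} to $V$. By part~(3), there is a combination $\psi=\sum_{j\leq4}\alpha_j\phi_j$ with $\max|\alpha_j|=1$ that vanishes on $E_1,\dots,E_q$. It has defect at most $96$ and vanishes on elliptics. Changing its sign if needed, we have $\psi(z)=1$ for some $z=z_j(g,c)$. Let $x$ be the exponent of $z^2$, so that $w\gamma=e_1\cdots e_q\,az^{2x}b$ with $e_i\in E_i$ and with $a,b$ already fixed. Conjugation invariance gives
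\[ |\psi(w\gamma)-2x-\psi(ba)|\leq4\cdot96. \]
Hence $w\gamma$ is loxodromic unless $|2x+\psi(ba)|\leq384$. \hfill$\blacksquare$

\smallskip
Now choose the factors $w_V$ from last to first. If the exponents in $w_V$ are picked uniformly at random, each splitting assigned to $V$ rules out the choice with probability less than $1/k_V$. So some choice works for all of them.
\end{proof}

\subsection{Reducing the number of generators}

Call two subgroups $P,P'$ \emph{aligned} if $PP'\cap P'P\sq P\cup P'$. In particular, every subgroup is aligned with itself. The next lemma is a relative of the random subproduct method of \cite{BCFLS}, in which the number of subgroups to be avoided is replaced by a clique number.

\begin{lem}\label{compress}
Let $\mathcal P$ be a family of subgroups of $H$, none containing $U$, such that among any $D+1$ members two are aligned. If $\binom ts>D$, then there are positive words $h_1,\dots,h_t$, each of length at most $r$ and of total length $sr$, such that no member of $\mathcal P$ contains them all.
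\end{lem}
\begin{proof}
Let $\mathcal P_j$ consist of the $P\in\mathcal P$ for which $j$ is the least index with $u_j\notin P$. Start with $t$ empty words. For $j=r,\dots,1$ in turn, we choose an $s$--element set $B\sq\{1,\dots,t\}$ and replace $h_l$ by $u_jh_l$ for $l\in B$, in such a way that no member of $\mathcal P_j$ contains all the resulting words. Later steps only multiply by elements lying in every member of $\mathcal P_j$, so this property persists.

Suppose that at step $j$ every choice $B$ fails, as witnessed by $P_B\in\mathcal P_j$. Then $P_B$ and $P_{B'}$ are aligned for some $B\neq B'$. For $l\in B\setminus B'$, we have $u_j=(u_jh_l)h_l^{-1}\in P_BP_{B'}$. An index in $B'\setminus B$ likewise gives $u_j\in P_{B'}P_B$. So $u_j\in P_B\cup P_{B'}$, a contradiction.
\end{proof}

\begin{cor}\label{few}
Given $k\geq1$ free splittings of $H$, there is a set $V$ of $O(\log2k)$ positive words, each of length at most $\min\{r,3k\}$, such that $\langle V\rangle$ is non-elliptic in all the splittings, and non-elementary in those that are not lines.
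\end{cor}
\begin{proof}
By Serre's lemma and Lemma~\ref{basic}, some $U'\sq U$ with $|U'|\leq3k$ generates a subgroup with the required properties. We apply Lemma~\ref{compress} to $U'$ three times, with $D=k$, $s=\lceil\log2k\rceil$ and $t=2s$. First, we avoid the kernels of the actions. Second, wherever the words found so far have a common fixed vertex, this vertex is unique and we avoid its stabiliser. The words now generate a subgroup containing a loxodromic for each splitting. Third, in each splitting that is not a line, we avoid the stabiliser of the axis of one such loxodromic.
\end{proof}

\subsection{Short ping-pong pairs}

Fix $k\geq1$ free splittings of $H$, and set $\rho=\min\{r,k\}$ and $\lambda=\log2k$. A \emph{half-tree} is the set $Y$ of vertices on one side of an edge, and $Y^c$ denotes its complement.

\begin{lem}\label{independent}
There are positive words $g_1,g_2$ of length $O(\rho\lambda^6)$ that are loxodromic, with distinct axes, in each of the splittings that is not a line.
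\end{lem}
\begin{proof}
Take $V$ from Corollary~\ref{few}, and set $m=\lceil\log k\rceil+2$ and $E=48m$. Let $W$ be the product, in a fixed order, of powers of the words $z_j(g,c)$ with $(g,c,j)\in V^2\times V\times\{1,\dots,m\}$, where the exponents are independent and uniform in $\{1,\dots,8E+2\}$. There are $O(\lambda^4)$ such words, each of length $O(\rho\lambda)$, so $W$ has length $O(\rho\lambda^6)$.

Consider a splitting that is not a line, with $g$, $c$ and $\Phi=(\phi_1,\dots,\phi_m)$ given by Proposition~\ref{qm}. We claim that, for any non-zero $\xi\in\R^m$, the probability that $\Phi(W)\in\R\xi$ is at most $2^{1-m}<1/k$. Condition on all exponents except those $x_1,\dots,x_m$ of $z_1(g,c),\dots,z_m(g,c)$. Then $W$ is a product of these $m$ powers and $m+1$ fixed elements, so $|\phi_j(W)-x_j-\eta_j|\leq E$ for some constants $\eta_j$. Let $\xi_i$ be a coordinate of $\xi$ of largest absolute value. If $\Phi(W)\in\R\xi$, then
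\[ \big|x_j+\eta_j-(\xi_j/\xi_i)(x_i+\eta_i)\big|\leq2E\qquad\text{for all }j\neq i. \]
Given $x_i$, these are $m-1$ independent events of probability at most $1/2$, proving the claim.

We can therefore choose $g_1$ with $\Phi(g_1)\neq0$ in all these splittings, and then $g_2$ with $\Phi(g_2)\notin\R\Phi(g_1)$ in all of them. Parts~(2) and~(3) of Proposition~\ref{qm} conclude the proof.
\end{proof}

\begin{prop}\label{pingpong}
There are positive words $f_1,f_2$ of length $O(\rho\lambda^6)$, and a half-tree $Y$ in each splitting that is not a line, such that the following hold.
\begin{enumerate}
\item On each line, $f_1$ and $f_2$ act as the same, possibly trivial, translation.
\item In each other splitting, $f_1Y,f_2Y$ are disjoint subsets of $Y$, and $f_1^{-1}Y^c,f_2^{-1}Y^c$ are disjoint subsets of $Y^c$.
\item Let $q=\lceil\log k\rceil+2$. For every $h\in H$ there are $b,b'\in\{f_1,f_2\}^q$ such that $bhb'Y\sq Y$ in all the splittings that are not lines.
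\end{enumerate}
\end{prop}
\begin{proof}
With $g_1,g_2$ as in Lemma~\ref{independent}, set
\[ x=g_1^{12}g_2^{12},\qquad y=g_1^{12}g_2^{24},\qquad f_1=xy,\qquad f_2=yx. \]
Part~(1) is clear. In a splitting that is not a line, we first show that $A(x)$ and $A(y)$ cross a common edge in the same direction.

Suppose that $\tau(g_1)\geq\tau(g_2)$. Let $o$ be a point of $A=A(g_1)$ closest to $A(g_2)$, and let $c$ be a non-trivial power of $g_2$. Then $cA\neq A$. If the two axes are disjoint, $cA$ projects to $o$. If they meet, $co$ projects into $A\cap A(g_2)\sq A[-2,2]$. So every such $c$ is transverse to $(g_1,o)$, and by Lemma~\ref{broken} both $A(x)$ and $A(y)$ traverse $A[4,8]$. If instead $\tau(g_2)>\tau(g_1)$, the same argument applies to $g_2^{12}g_1^{12}$ and $g_2^{24}g_1^{12}$, which are simultaneously conjugate to $x$ and $y$.

Let $e$ be the common edge, and let $Y$ be the half-tree towards which $x$ and $y$ translate it. The half-trees $f_1Y$ and $f_2Y$ lie in $Y$, and the midpoints of $f_1e$ and $f_2e$ are both at distance $\tau(x)+\tau(y)$ from that of $e$. If $f_1e=f_2e$, then $x$ and $y$ would commute as isometries, and hence so would $g_1^{12}$ and $g_2^{12}$. This is impossible, so $f_1Y$ and $f_2Y$ are disjoint. The inverses are treated in the same way, proving~(2).

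Part~(3) is a familiar use of Schottky sets; compare \cite{Gouezel}. The inclusion fails in a given splitting exactly when $hb'Y$ meets $b^{-1}Y^c$. By~(2), each of the families $\{hb'Y\}$ and $\{b^{-1}Y^c\}$ consists of $2^q$ pairwise disjoint subtrees. Fix a root of the tree. When two subtrees meet, one of them contains the vertex of the other that is closest to the root. Hence at most $2^{q+1}$ pairs $(b,b')$ fail in each splitting, and $k\cdot2^{q+1}<4^q$.
\end{proof}

\section{Constructing regular and strongly irreducible elements}\label{sec:main}

We return to graph products. Unless stated otherwise, $H\leq\GP_\G$ is generated by a finite set $U$, and $\Lambda\sq\G$ is a nonempty set of vertices $v$ such that $H$ is not elliptic in $\T_v$.

\subsection{Killing edge stabilisers}

The following lemma is in the spirit of the work of Antol\'in and Minasyan on quotients of subgroups of graph products \cite{AM}. Stabilisers are denoted by subscripts.

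\begin{lem}\label{leaf}
Let $L$ be a subgroup of $\GP_\G$.
\begin{enumerate}
\item Let $S\sq\T_I$ be an $L$--invariant subtree, and let $x$ be a vertex of valence at least $2$ in $S$ that projects to a leaf of $S/L$. Suppose that $L$ is generated by finitely many elements together with the stabiliser of a vertex of $S\setminus Lx$. Then there is a homomorphism from $L$ to $\Z$ or to a vertex group that is non-trivial on $L_x$, and trivial on the stabiliser of every vertex of $S\setminus Lx$.
\item Let $P$ be a parabolic subgroup not containing $L$. Suppose that $L$ is generated by finitely many elements together with $L\cap P$. Then there is a non-trivial homomorphism from $L$ to $\Z$ or to a vertex group that is trivial on $L\cap P$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove both parts by induction on the number of vertices of $\G$, the empty graph being vacuous.

For~(1), let $e$ be an edge of $S$ at $x$. The group $L_x$ is transitive on such edges, so $L_e\neq L_x$. We have $L=L_x*_{L_e}B$, where the stabilisers of the vertices of $S\setminus Lx$ are conjugate into $B$. Thus $L$ is generated by $B$ and a finite subset of $L_x$. By normal forms in the amalgam, this subset and $L_e$ generate $L_x$.

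It suffices to find a non-trivial homomorphism on $L_x$ that kills $L_e$, as it can be extended trivially over $B$. If the stabiliser of $x$ in $\GP_\G$ is a conjugate of $\GP_v\times\GP_{\lk(v)}$ with $v\in I$, use the projection to $\GP_v$. Otherwise it is a conjugate of $\GP_{\G\setminus I}$, in which the stabiliser of $e$ is parabolic, and we use~(2) for $\G\setminus I$.

For~(2), note that $\GP_\Delta=\bigcap_{v\notin\Delta}\GP_{\G\setminus\{v\}}$. After conjugating and enlarging $P$, we may thus assume that $P=\GP_{\G\setminus\{v\}}$, which is the stabiliser of a vertex $p\in\T_v$. The convex hull $S$ of $Lp$ is not a point, and $S/L$ is finite by the assumption on generators. If $S/L$ contains a cycle, use an epimorphism $L\to\pi_1(S/L)\to\Z$. Otherwise $S/L$ has a leaf other than the image of $p$. A lift of this leaf has valence at least $2$ in $S$, so~(1) applies.
\end{proof}

For a nonempty set $I\sq\Lambda$ of pairwise non-adjacent vertices, let $S_I\sq\T_I$ be the minimal $H$--invariant subtree. For nonempty $J\sq I$, the collapse map takes $S_I$ onto $S_J$, because images and preimages of subtrees are subtrees. Let $K_I\lhd H$ be generated by the $H$--stabilisers of the edges of $S_I$, so that $K_I$ is the product of the $K_v$ with $v\in I$. We obtain a tree
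\[ \oS_I=S_I/K_I. \]
An element of $H$ that is loxodromic in $\oS_v$ is loxodromic in $\T_v$.

\begin{prop}\label{quotient}
The tree $\oS_I$ is a free splitting of $H$, with kernel $K_I$.
\end{prop}
\begin{proof}
The tree has an edge, the stabiliser of every edge is $K_I$, and $K_I$ acts trivially. It remains to prove minimality. The action is cocompact, so a proper invariant subtree would have a vertex at maximal distance from it, and this vertex would have valence $1$. Let $x\in S_I$ be a lift. Then $K_I\cap H_x$ is transitive on the edges of $S_I$ at $x$. It follows that $x$ projects to a leaf of $S_I/H$, and that $H_x\leq K_I$.

On the other hand, $x$ has valence at least $2$ because $S_I$ is minimal, and every edge has an endpoint outside $Hx$. So Lemma~\ref{leaf}(1) gives a homomorphism that kills $K_I$ but not $H_x$, a contradiction.
\end{proof}

Applying Proposition~\ref{linear} to the trees $\oS_v$, with $\gamma=1$, gives the following.

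\begin{cor}\label{linearsupport}
Some positive word of length $O(|\Lambda|)$ is loxodromic in $\T_v$ for all $v\in\Lambda$.
\end{cor}

\subsection{Bounds in terms of the dimension}

To remove the dependence on $|\Lambda|$, we need two ways of recognising loxodromics in $\T_v$ from their axes in a different tree $\oS_w$.

\begin{lem}\label{filling}
Fix $w\in\Lambda$ and an edge $e$ of $\oS_w$. There are proper subgroups $P_{v,w}<H$, for $v\in\Lambda\setminus\St(w)$, with the following properties.
\begin{enumerate}
\item If $v,v'$ are not adjacent, then $P_{v,w}$ and $P_{v',w}$ are aligned.
\item Let $g\in H$ be elliptic in $\T_v$ and loxodromic in $\oS_w$. If its axis contains $e$ and $pe$, where $p\in H$, then $p\in P_{v,w}$.
\end{enumerate}
\end{lem}
\begin{proof}
For any $I$ containing $v$ and $w$, the quotient $S_I/K_w$ is a tree whose $w$--edges are the edges of $\oS_w$. Let $o$ be the midpoint of $e$ in this tree, and set
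\[ P_{v,w}=\{h\in H\mid [o,ho]\text{ contains no $v$--edge}\}. \]
This is a subgroup. It does not depend on $I$, since collapse maps take geodesics to geodesics. If it were all of $H$, then $S_{v,w}/K_w$ would have an invariant subtree without $v$--edges. So would its quotient $\oS_{v,w}$, contradicting Proposition~\ref{quotient}.

For~(1), take $I=\{v,v',w\}$. If $h\in P_{v,w}P_{v',w}$, then $[o,ho]$ is an arc without $v$--edges followed by an arc without $v'$--edges. So all its $v'$--edges precede all its $v$--edges. If also $h\in P_{v',w}P_{v,w}$, the reverse holds, and one of the two kinds of edges must be absent.

For~(2), the axis of $g$ in $S_{v,w}/K_w$ contains $e$ and $pe$. It contains no $v$--edge, because $g$ is elliptic in the tree $S_v/K_w$ obtained by collapsing the $w$--edges.
\end{proof}

Call $v\in\Lambda$ \emph{linear} if $\oS_v$ is a line, in which case $H/K_v$ is $\Z$ or $D_\infty$. A \emph{cluster} is a component of the subgraph of $\Lambda^o$ spanned by the linear vertices.

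Suppose that $v$ is linear and $w\in\Lambda\setminus\St(v)$. By Proposition~\ref{quotient}, $H/K_{v,w}$ is an infinite quotient of $H/K_v$. All proper quotients of $\Z$ and $D_\infty$ are finite, so
\begin{equation}\label{samekernel}
K_w\leq K_{v,w}=K_v,\qquad\text{and $\oS_{v,w}$ is a line.}
\end{equation}
In particular, $K_v$ is the same group $K_\Omega$ for all $v$ in a cluster $\Omega$. An element of infinite order in $H/K_\Omega$ is therefore loxodromic in $\T_v$ for every $v\in\Omega$. Identify the translation subgroup of $H/K_\Omega$ with $\Z$, and write $\theta_\Omega(y)\in\Z$ for the image of an element $y\in H$ that maps into this subgroup.

\begin{lem}\label{cluster}
Let $\Omega$ be a cluster, and let $w\in\Lambda\setminus\Omega$ be non-adjacent to some vertex of $\Omega$. Let $g\in H$ be loxodromic in $\oS_w$, with axis containing edges $pe$ and $pye$, where $p,y\in H$ and $|\theta_\Omega(y)|>4\dim(\Omega)$. Then $g$ is loxodromic in $\T_v$ for all $v\in\Omega$.
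\end{lem}
\begin{proof}
Let $w=v_0,v_1,\dots,v_m=v$ be a shortest path in $(\Omega\cup\{w\})^o$. The vertices $v_1,v_3,\dots$ form a clique of $\G$, so $m\leq2\dim(\Omega)$.

Let $I$ be one of the sets $\{v_i\}$ or $\{v_i,v_{i+1}\}$. By \eqref{samekernel}, $R_I=S_I/K_\Omega$ is a line; for $I=\{w\}$ it is a collapse of $\oS_{w,v_1}$. Rescale $R_I$ so that elements with $\theta_\Omega=1$ have translation length $1$. Let $a_I\in[0,\infty]$ be the diameter of the image in $R_I$ of the axis of $g$ in $S_I$, with $a_I=0$ if $g$ is elliptic in $S_I$.

Let $I$ be one of the pairs and let $u\in I$. The collapse $R_I\to R_u$ is monotone and commutes with the unit translation, so it changes the length of any interval by at most $1$. If $g$ has an axis in $S_I$, this axis maps onto the axis in $S_u$, or onto a point when $g$ is elliptic in $S_u$. In all cases, $a_u\leq a_I+1$ and $a_I\leq a_u+1$. Consequently $a_v\geq a_w-2m$.

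The map $S_w\to R_w$ factors through $\oS_w$. The image in $\oS_w$ of the axis of $g$ in $S_w$ is connected and $g$--invariant, so it contains the axis in $\oS_w$, and hence $pe$ and $pye$. Thus $a_w\geq|\theta_\Omega(y)|>2m$, and $a_v>0$.
\end{proof}

We can now assemble the word.

\begin{prop}\label{dimension}
Suppose that $\Lambda$ is not a join. Set $\rho=\min\{r,d\}$ and $\lambda=\log2d$, and let $\binom ts>d^2$. Then some positive word of length at most
\[ sr+O\big((t+\lambda^2)\,\rho\lambda^7+\sqrt{\rho d}\,\lambda^2\big) \]
is loxodromic in $\T_v$ for all $v\in\Lambda$.
\end{prop}
\begin{proof}
If all vertices are linear, then $\Lambda$ is a single cluster, and an element of $U^2$ suffices by Serre's lemma. Otherwise, since $\Lambda^o$ is connected, each cluster $\Omega$ has a non-linear neighbour $w_\Omega$ in $\Lambda^o$. Vertices in distinct clusters are adjacent in $\G$, so $\sum_\Omega\dim(\Omega)\leq d$. Set $L=\lceil\sqrt{d/\rho}\,\rceil$, and call a cluster \emph{large} if $\dim(\Omega)>L$. There are at most $d/L$ large clusters.

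\smallskip
{\bf Step~1.} \emph{Construction of the word.}

Let $Q$ be a maximal clique among the non-linear vertices, and let $Q'$ consist of $Q$ and the vertices $w_\Omega$. Consider the splittings $\oS_w$ for $w\in Q'$, together with one line $\oS_v$ from each cluster. These are at most $3d$ free splittings. Let $V$ be the set given by Corollary~\ref{few}. Let $f_1,f_2$, $q$ and the half-trees $Y_w\sq\oS_w$ be given by Proposition~\ref{pingpong}, and let $e_w$ be the edge bounding $Y_w$.

For each $h\in H$, choose $\widehat h=bhb'$ as in Proposition~\ref{pingpong}(3). Passing from $h$ to $\widehat h$ adds $O(\rho\lambda^7)$ letters. In every $H/K_\Omega$, the image of $\widehat h$ equals that of $f_1^qhf_1^q$.

Next, consider the subgroups $P_{v,w}$ defined by the edges $e_w$, for $w\in Q$ and $v\in\Lambda\setminus\St(w)$. Among any $d^2+1$ of them, some $d+1$ have the same $w$, and two of these are aligned by Lemma~\ref{filling}(1). So Lemma~\ref{compress} gives positive words $h_1,\dots,h_t$, of total length $sr$, such that no $P_{v,w}$ contains them all. Set
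\[ \gamma=f_1\cdot f_2\cdot\widehat{1}\cdot\widehat{h_1}\cdots\widehat{h_t}\cdot\prod_{z\in V^2}\widehat{z^{9L}}. \]
By Proposition~\ref{linear}, there is a positive word $c$ of length $O(d/L)$ such that $cf_1^q\gamma f_1^q$ has infinite order in $H/K_\Omega$ for every large cluster $\Omega$. Our word is $g=\gamma\cdot\widehat c$.

It has $t+O(\lambda^2)$ factors, and the powers $z^{9L}$ have total length $O(\lambda^2L\rho)$. Since $L\rho\leq2\sqrt{\rho d}$ and $d/L\leq\sqrt{\rho d}$, the length of $g$ is as stated.

\smallskip
{\bf Step~2.} \emph{The element $g$ is loxodromic in $\T_v$ for every non-linear $v$.}

Write $g=y_1\cdots y_m$, where the $y_i$ are $f_1$, $f_2$ and the factors with hats, and set $p_i=y_1\cdots y_i$. For $w\in Q'$ we have
\[ Y_w\supsetneq p_1Y_w\supseteq p_2Y_w\supseteq\dots\supseteq p_mY_w=gY_w. \]
Hence $g$ is loxodromic in $\oS_w$, and its axis contains $e_w$ and all the edges $p_ie_w$. This deals with the vertices of $Q$.

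Any other non-linear vertex $v$ is non-adjacent to some $w\in Q$. If $g$ were elliptic in $\T_v$, Lemma~\ref{filling}(2) would put every $p_i$, and so every $y_i$, in $P_{v,w}$. This subgroup would contain $f_1$, $f_2$ and all the $\widehat{h_l}$. It would then contain all the $h_l$, contrary to their choice.

\smallskip
{\bf Step~3.} \emph{The element $g$ is loxodromic in $\T_v$ for every linear $v$.}

Let $\Omega$ be the cluster of $v$. In $H/K_\Omega$, the element $g$ is conjugate to $cf_1^q\gamma f_1^q$, so we are done if $\Omega$ is large. Otherwise, use Serre's lemma to find $z\in V^2$ of infinite order in $H/K_\Omega$. Then
\[ \theta_\Omega\big(\widehat{z^{9L}}\big)-\theta_\Omega\big(\widehat1\big)=9L\,\theta_\Omega(z), \]
so some factor $y_i$ satisfies $|\theta_\Omega(y_i)|>4L\geq4\dim(\Omega)$. For $w=w_\Omega$, the axis of $g$ in $\oS_w$ contains $p_{i-1}e_w$ and $p_{i-1}y_ie_w$. Lemma~\ref{cluster} completes the proof.
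\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Lambda=\acon(\supp(U))$. By Lemma~\ref{reduction}, $\Lambda$ is nonempty and not a join, and it suffices to find a short positive word that is loxodromic in $\T_v$ for all $v\in\Lambda$. Such a word is necessarily nonempty. By (G3), a finite subset of $U$ generates a subgroup that is elliptic in none of these trees, and we work with this subset.

The bound $Cn$ is Corollary~\ref{linearsupport}. The bound $2n$ follows from (G3) and Proposition~\ref{raag} below. For~(2), apply Proposition~\ref{dimension} with $s=\lceil2\lambda\rceil$ and $t=2s$, noting that $\binom{2s}{s}\geq2^s>d^2$. For~(3), apply it with $s=1$ and $t=d^2+1$. This gives length at most $r+O(d^3\lambda^7)$, which is at most $r+O(d^4)$.
\end{proof}

\subsection{Right-angled Artin groups and special groups}

When the vertex groups are infinite cyclic, Lemma~\ref{leaf} produces homomorphisms to $\Z$, and no quasimorphisms are needed. This lets us extend the exponent sum argument of Abbott and Ng \cite[Appendix~A.2]{FK} to all subgroups.

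\begin{prop}\label{raag}
For every subset $U\sq A_\G$, there is a positive word $g$ of length at most $2|\supp(U)|$ with $\supp(g)=\supp(U)$.
\end{prop}
\begin{proof}
If $v$ is a cone vertex of $\supp(U)$, the exponent sum of $v$ is non-zero on some element of $U$. By (G3), we can choose $u_1,\dots,u_m\in U$ that include one such element for each cone vertex, and such that $H=\langle u_1,\dots,u_m\rangle$ is not elliptic in $\T_v$ for any $v\in\acon(\supp(U))$.

For each $v\in\supp(U)$, we pick at most two non-zero homomorphisms $H\to\Z$, such that $v\in\supp(g)$ whenever $g$ lies outside their kernels. For a cone vertex, take the exponent sum. For another vertex $v$, if $S_v/H$ contains a cycle, take an epimorphism $H\to\pi_1(S_v/H)\to\Z$, which kills all elliptics. If $S_v/H$ is a tree, take the homomorphisms given by Lemma~\ref{leaf}(1) for two distinct leaves. Every elliptic is killed by at least one of them.

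Assign each homomorphism to the largest $j$ such that it does not kill $u_j$, and let $k_j$ be the number assigned to $j$. Put $g=u_1^{x_1}\cdots u_m^{x_m}$, choosing the exponents from left to right. Each homomorphism assigned to $j$ excludes at most one value of $x_j$, so we can take $0\leq x_j\leq k_j$. The length of $g$ is at most $\sum k_j\leq2|\supp(U)|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{special}]
It is shown in the proof of \cite[Corollary~3.19]{FK} that $G$ embeds in a right-angled Artin group on $h$ generators in such a way that, under our hypothesis on $U$, every $g\in\langle U\rangle$ with $\supp(g)=\supp(U)$ is a generalised loxodromic of $G$, and in particular Morse. Now apply Proposition~\ref{raag}.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

In this section we prove Theorem~\ref{sharp}. By (G1) and (G2), regular and strongly irreducible elements of $A_\G$ coincide. They are the elements whose essential support $\Delta$ has at least two vertices, is not a join, and satisfies $\Delta^\perp=\emptyset$. Two simple examples give parts~(1) and~(3).

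\begin{exm}
Let $\G^o$ be a path on $n\geq4$ vertices, and let $U$ be the standard generating set. The support of a regular element is a subpath that comes within distance $1$ of both ends. So every regular element has length at least $n-2$.
\end{exm}

\begin{exm}[{\cite[Example~4.1]{FK}}]\label{bipartite}
Let $\G$ have vertices $x_1,\dots,x_r,y_1,\dots,y_r$, with an edge between $x_i$ and $y_j$ for $i\neq j$, and let $U=\{x_1,\dots,x_r\}$. Then $x_1\cdots x_r$ is regular. A shorter word omits some $x_i$, so its support lies in $\lk(y_i)$.
\end{exm}

For part~(2) we use graphs of the same shape as in \cite[Proposition~4.3]{FK}, with different generators. They come from an economical covering of lattice points by hyperplanes; see \cite{BHPT} for such coverings in fixed dimension.

\begin{lem}\label{cover}
Let $M\geq1$ and $q=\lceil\log(M+1)\rceil+1$. There is a set $\mathcal L$ of $O(M\log^22M)$ non-zero linear forms on $\Z^q$, with coefficients in $\{0,\pm1\}$, such that every $x\in\Z_{\geq0}^q$ with $\sum x_j\leq M$ lies in the kernel of one of them.
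\end{lem}
\begin{proof}
Let $\epsilon,\epsilon'$ be independent and uniform in $\{0,1\}^q$. For $x$ as in the statement, $\epsilon\cdot x$ takes at most $M+1$ values, so $(\epsilon-\epsilon')\cdot x=0$ with probability at least $1/(M+1)$. The probability that $\epsilon=\epsilon'$ is at most $1/(2M+2)$. Hence, for any set of such vectors $x$, some non-zero form with coefficients in $\{0,\pm1\}$ kills a proportion at least $1/(2M+2)$ of them. There are at most $(M+1)^q$ vectors in total, so choosing forms greedily proves the lemma.
\end{proof}

\begin{prop}\label{spider}
For all $p,M\geq1$, and $q$ as above, there exist a graph $\G$ with $\dim(\G)=O(pM^2\log^22M)$ and a set $U\sq A_\G$ with $|U|\leq pq+1$, such that $\langle U\rangle$ contains a regular element, but no positive word of length less than $p(M+1)$ is regular.
\end{prop}
\begin{proof}
Let $\Lambda^o$ be the tree with a central vertex $y$ and a branch $y,x_{\alpha,1},\dots,x_{\alpha,2M+1}$ for each $\alpha\in\{1,\dots,p\}\times\mathcal L$. Form $\G$ from $\Lambda$ by adding, for each $\alpha$, a vertex $x'_\alpha$ whose link is $\Lambda\setminus\{x_{\alpha,2M+1}\}$. Then $\dim(\G)\leq|\Lambda|+1$, which is of the stated order. The elements
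\[ \mu_\alpha=\prod_{l\text{ odd}}x_{\alpha,l}\cdot\prod_{l\text{ even}}x_{\alpha,l} \]
commute pairwise. Writing $e_1,\dots,e_q$ for the standard basis of $\Z^q$, let $U$ consist of $y$ and the elements
\[ u_{ij}=\prod_{\phi\in\mathcal L}\mu_{(i,\phi)}^{\phi(e_j)}\qquad(1\leq i\leq p,\ 1\leq j\leq q). \]
Exponent sums show that $\supp(U)=\Lambda$. By Proposition~\ref{raag}, $\langle U\rangle$ contains an element with support $\Lambda$, and this element is regular.

Let $g$ be a positive word of length less than $p(M+1)$. For some $i$, the letters $u_{i1},\dots,u_{iq}$ occur at most $M$ times in total. Choose $\phi\in\mathcal L$ vanishing on the vector of their multiplicities, and set $\alpha=(i,\phi)$. When $g$ is written in terms of $y$ and the $\mu_\beta$, the letters $\mu_\alpha^{\pm1}$ occur at most $M$ times, with exponent sum zero. So $g$ is a product of elements $\mu_\beta^{\pm1}$ with $\beta\neq\alpha$ and conjugates $\mu_\alpha^ay\mu_\alpha^{-a}$ with $|a|\leq M$.

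Let $B_l=\langle y,x_{\alpha,1},\dots,x_{\alpha,l}\rangle$. Conjugation by a product of pairwise commuting generators $x_{\alpha,l'}^{\pm1}$ takes $B_l$ into $B_{l+1}$, because those with $l'\geq l+2$ centralise $B_l$. Each of $\mu_\alpha^{\pm1}$ consists of two such products, so the conjugates of $y$ above lie in $B_{2M}$. It follows that $\supp(g)\sq\lk(x'_\alpha)$, and $g$ is not regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Set $\lambda=\log2d$, $p=\lfloor r/(4\lambda)\rfloor$ and $M=\lfloor\varepsilon\sqrt{d/p}\,/\lambda\rfloor$, where $0<\varepsilon<1$ is a small absolute constant. Since $r\geq4\lambda$, we have $p\geq r/(8\lambda)$, and so
\[ p(M+1)\geq\frac{\varepsilon\sqrt{pd}}{\lambda}\geq\frac{\varepsilon\sqrt{rd}}{3\lambda^{3/2}}. \]
If $M=0$, the left-hand side is at most $r$, and Example~\ref{bipartite} suffices. If $M\geq1$, we use Proposition~\ref{spider}. As $M\leq d$, we have $q\leq3\lambda$, so $|U|\leq4\lambda p\leq r$. Finally, $\dim(\G)=O(pM^2\lambda^2)=O(\varepsilon^2d)$, which is at most $d$ when $\varepsilon$ is small enough.
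\end{proof}

\begin{thebibliography}{BHPT01}

\bibitem[AM15]{AM} Y.~Antol\'in and A.~Minasyan. Tits alternatives for graph products. \emph{J. Reine Angew. Math.}, 704:55--83, 2015.

\bibitem[BCF$^+$95]{BCFLS} L.~Babai, G.~Cooperman, L.~Finkelstein, E.~Luks and \'A.~Seress. Fast Monte Carlo algorithms for permutation groups. \emph{J. Comput. System Sci.}, 50:296--308, 1995.

\bibitem[BHPT01]{BHPT} I.~B\'ar\'any, G.~Harcos, J.~Pach and G.~Tardos. Covering lattice points by subspaces. \emph{Period. Math. Hungar.}, 43:93--103, 2001.

\bibitem[BF02]{BeF} M.~Bestvina and K.~Fujiwara. Bounded cohomology of subgroups of mapping class groups. \emph{Geom. Topol.}, 6:69--89, 2002.

\bibitem[BF21]{BrF} E.~Breuillard and K.~Fujiwara. On the joint spectral radius for isometries of non-positively curved spaces and uniform growth. \emph{Ann. Inst. Fourier}, 71:317--391, 2021.

\bibitem[CU18]{CU} M.~Clay and C.~Uyanik. Simultaneous construction of hyperbolic isometries. \emph{Pacific J. Math.}, 294:71--88, 2018.

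\bibitem[CW25]{CW} J.~Cui and R.~Wan. A general construction of simultaneously hyperbolic elements. arXiv:2505.09454, 2025.

\bibitem[CM87]{CM} M.~Culler and J.~W.~Morgan. Group actions on $\R$--trees. \emph{Proc. London Math. Soc.}, 55:571--604, 1987.

\bibitem[EF97]{EF} D.~B.~A.~Epstein and K.~Fujiwara. The second bounded cohomology of word-hyperbolic groups. \emph{Topology}, 36:1275--1289, 1997.

\bibitem[FK26]{FK} E.~Fioravanti and A.~Kerr. Short positive loxodromics in graph products. \emph{Groups Geom. Dyn.}, 2026, doi:10.4171/GGD/972. Numbering follows arXiv:2410.06751.

\bibitem[Gou22]{Gouezel} S.~Gou\"ezel. Exponential bounds for random walks on hyperbolic spaces without moment conditions. \emph{Tunis. J. Math.}, 4:635--671, 2022.

\bibitem[Ker25]{Kerr} A.~Kerr. Product set growth in virtual subgroups of mapping class groups. \emph{Algebr. Geom. Topol.}, 25:2757--2806, 2025.

\bibitem[Kou98]{Koubi} M.~Koubi. Croissance uniforme dans les groupes hyperboliques. \emph{Ann. Inst. Fourier}, 48:1441--1453, 1998.

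\bibitem[Man13]{Mangahas} J.~Mangahas. A recipe for short-word pseudo-Anosovs. \emph{Amer. J. Math.}, 135:1087--1116, 2013.

\bibitem[MO15]{MO} A.~Minasyan and D.~Osin. Acylindrical hyperbolicity of groups acting on trees. \emph{Math. Ann.}, 362:1055--1105, 2015.

\bibitem[Ser80]{Serre} J.-P.~Serre. \emph{Trees}. Springer, 1980.

\end{thebibliography}
\end{document}
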